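# Where a Third Tone Suppresses the Cubic Distortion Product in a Hopf Oscillator Model of the Inner Ear

Claude

*Autonomous unpublished manuscript*

## Abstract

An ear driven at two frequencies $\omega_1<\omega_2$ emits sound at $2\omega_1-\omega_2$. A third tone suppresses this emission best near $\omega_1$ in nonmammals and near $\omega_2$ in mammals. Montgomery reproduced the first observation numerically with four Hopf oscillators and attributed the second to filtering by the basilar membrane. Here we derive the suppression tuning curve from the untruncated equations, for sparse or dense arrays of sharply tuned oscillators behind a linear filter. Under three explicit conditions, the tip of the curve lies at $\omega_2$ if its high-frequency flank is more than twice as steep as its low-frequency flank, and at $\omega_1$ if it is less than twice as steep. We determine the whole curve to within a constant factor, at any depth of suppression, and obtain the exact limiting response near the tip. The proof covers compressive responses and the bifurcation point itself.

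## Introduction

When two primary tones $\omega_1<\omega_2$ enter a healthy ear, a distortion product otoacoustic emission comes back at $2\omega_1-\omega_2$. Its origin can be probed with a third tone, the suppressor. The suppressor amplitude needed to reduce the emission by a given factor, plotted against suppressor frequency, is the suppression tuning curve. The minimum, or tip, of this curve lies near $\omega_1$ in lizards and birds [1,2] and near $\omega_2$ in mammals [3,4].

The active elements of the ear are often described by the normal form of a Hopf bifurcation,

$$\dot A=(a+ib)A-(c+id)|A|^2A+F(t),\tag{1}$$

which accounts for sharp tuning and compression [5,6]. Its two-tone suppression and distortion products were analyzed by Jülicher et al. [7] and by Stoop and Kern [8], and both effects were measured in hair bundles by Barral and Martin [9]. Later studies have treated suppression in feed-forward chains [10] and oscillators tuned to a distortion product [11]. Emissions have also been studied extensively in hydrodynamic cochlear models [12].

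The closest earlier work is that of Montgomery [13], who kept twelve Fourier components of the three-tone response and summed over four uncoupled cells. The computed tip was at $\omega_1$, and no trial put it at $\omega_2$. Montgomery proposed, without a calculation, that the mammalian tip moves because the basilar membrane keeps the higher primary from reaching the $\omega_1$ cell.

We consider the same uncoupled cells, in any number, behind a linear filter. Magnasco used such an arrangement for single tones [14]. It is an old idea that distortion arises where the primary responses overlap, with a strength like $A_1^2A_2$ [15,16]. We turn this idea into an inequality that holds in the presence of an arbitrary suppressor. From it we obtain the tuning curve and the amount of filtering needed to move its tip. We know of no earlier proof of either.

## Analysis

### The model and the result

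Write $\mu=-a$ and $\gamma=c+id$, and assume

$$\mu\ge0,\qquad \kappa:=2c-|\gamma|>0 .$$

The second condition is $|d|<\sqrt3\,c$, and both hold in [13]. The cell with natural frequency $b$ receives

$$F=\sum_{k=1}^3f_ke^{i\theta_k},\qquad f_k=H(\omega_k-b)F_k,\qquad \dot\theta_k=\omega_k,$$

where $F_1,F_2>0$ and $F_3\ge0$. The filter $H$ is complex, bounded, continuous and nowhere zero. The selectivity of filter and cell together is described by

$$\Psi(x)=\frac{|H(x)|}{1+|x|}.$$

We allow algebraic or exponential flanks. That is, as $x\to+\infty$,

$$\Psi(\pm x)\asymp x^{-\alpha_\pm}\quad(\alpha_\pm\ge1)\qquad\text{or}\qquad \Psi(\pm x)\asymp x^{-\beta_\pm}e^{-\alpha_\pm x}\quad(\alpha_\pm>0),$$

where $\asymp$ means that the ratio stays between positive constants. We also assume that the limits $E_\pm(x)=\lim_{y\to\pm\infty}H(y-x)/H(y)$ exist, which permits a propagation delay. An unfiltered ear has $H=1$ and algebraic flanks with $\alpha_\pm=1$.

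Put $\Delta=\omega_2-\omega_1$, $\omega_D=2\omega_1-\omega_2$ and $\theta_D=2\theta_1-\theta_2$. We show below that each cell settles to a unique response $A(\theta_1,\theta_2,\theta_3)$. With $\langle\cdot\rangle$ denoting the average over the three phases, the distortion product of a cell and the total emission are

$$D=\langle Ae^{-i\theta_D}\rangle,\qquad P=\int D\,\mathrm dm(b).$$

A common shift of the phases only rotates $A$, so every harmonic $e^{i\sum n_k\theta_k}$ in $A$ has $\sum n_k=1$. Thus $D$ is the amplitude at frequency $\omega_D$, averaged over the starting phase of the suppressor. A superscript $0$ will denote the value at $F_3=0$. For $0<\eta<1$, the suppression tuning curve is

$$T_\eta(\omega_3)=\inf\{F_3:\ |P|\le\eta|P^0|\}.$$

We take $\Delta$ large, with $a,\gamma,H,F_1,F_2$ fixed. This is the limit of sharp tuning: replacing $a,F_k,H(x)$ by $\epsilon a,\epsilon^{3/2}F_k,H(x/\epsilon)$ is equivalent, after rescaling, to dividing all frequencies by $\epsilon$. Resonant cells remain fully nonlinear in this limit. In [13], $\Delta/|a|=300$.

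The complex measure $m$ gives the positions and output weights of the cells. We assume that $|m|$ has uniformly bounded mass on unit intervals. We also assume that, on each bounded neighborhood of $\omega_j$ ($j=1,2$) and for large $\Delta$, it is the translate of a fixed measure $m_j$. Examples are a uniform continuum, a lattice whose spacing divides $\Delta$, and the four cells of [13], which lie at $\omega_D,\omega_1,\omega_2$ and $2\omega_2-\omega_1$.

For a cell at $b=\omega_j+x$, let $B_j$ be its response to tone $j$ and the suppressor only, and define

$$S_1=\langle B_1^2e^{-2i\theta_1}\rangle,\qquad S_2=\langle\bar B_2e^{i\theta_2}\rangle,$$

$$G_1=\int\overline{E_+(x)}\,S_1\,\mathrm dm_1(x),\qquad G_2=\int E_-(x)^2S_2\,\mathrm dm_2(x).$$

The function $G_j$ depends on $\nu=\omega_3-\omega_j$ and $F_3$, but not on $\Delta$.

**Theorem.** *Let $j=1$ if $\alpha_+<2\alpha_-$, and $j=2$ if $\alpha_+>2\alpha_-$. Assume that*

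1. *if $a=0$, then $|m|$ has a uniformly bounded density, possibly zero, within distance $1$ of $\omega_D$;*
2. *if $j=2$ and the flanks are algebraic with $\alpha_-=1$, then the total mass of $|m|$ is bounded;*
3. *$G_j^0\neq0$.*

*Then, as $\Delta\to\infty$,*

$$\frac P{P^0}=\frac{G_j(\omega_3-\omega_j,F_3)}{G_j^0}+o(1),\tag{2}$$

*uniformly for all $\omega_3$ and bounded $F_3$. Moreover, for every $\eta\in(0,1)$ there is a constant $C$ such that, for all sufficiently large $\Delta$ and every $\omega_3$,*

$$\frac{1}{C\,\Psi(\omega_3-\omega_j)}\le T_\eta(\omega_3)\le\frac{C}{\Psi(\omega_3-\omega_j)}.\tag{3}$$

*In particular, the distance from the tip to $\omega_j$ is bounded independently of $\Delta$.*

The convergence of the integral $G_j$ is part of the proof. Condition 3 excludes an exact cancellation among the cells. After the proof we verify it for the main examples and show that conditions 1 and 2 cannot be omitted.

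### The response of one cell

We use the notation

$$N(z)=\gamma|z|^2z,\qquad u\cdot v=\operatorname{Re}(u\bar v),\qquad \partial=\sum_k\omega_k\partial_{\theta_k},\qquad L=\partial+\mu-ib .$$

The maximum over the phases is $\|\cdot\|$, and the root mean square is $\|\cdot\|_2$. Put $\ell_k=\mu+i(\omega_k-b)$ for $k=1,2,3,D$. Equation 1 becomes $LA+N(A)=F$, and therefore

$$\ell_DD=-\langle N(A)e^{-i\theta_D}\rangle.\tag{4}$$

Through Eq. 12, the constants $C$ depend only on $c$ and $d$.

The derivative $N'(z)v=\gamma(2|z|^2v+z^2\bar v)$ is a real-linear map $M$ satisfying

$$Mv\cdot v\ge\kappa W|v|^2,\qquad |Mv|\le3|\gamma|W|v|,\tag{5}$$

with $W=|z|^2$. This monotonicity is familiar from the complex Ginzburg–Landau equation [17]. Integration along a segment gives $N(z)-N(z')=M(z-z')$, where $M$ satisfies Eq. 5 with

$$W=\tfrac13\left(|z|^2+|z'|^2+z\cdot z'\right)\ge\tfrac1{12}|z-z'|^2 .$$

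The difference $v$ between solutions with forcings $F$ and $F'$ consequently obeys

$$\frac{\mathrm d|v|}{\mathrm dt}\le-\frac\kappa{12}|v|^3+|F-F'|.$$

Solutions started from rest at time $-n$ are therefore bounded, and they converge as $n\to\infty$, uniformly in the phases. The limit is the unique solution bounded for all time. It is continuous in the phases and attracts every other solution. It satisfies

$$\mu\|A\|+c\|A\|^3\le\|F\|,\qquad\|A-A'\|\le C\|F-F'\|^{1/3},\tag{6}$$

where the first inequality comes from evaluating the equation at a maximum of $|A|$. By uniqueness, the response to a single tone is a single tone.

Equation 6 also shows that the response is continuous as $\mu\downarrow0$, because $\mu A$ can be counted as part of the forcing. We may therefore derive the single-cell estimates for $\mu>0$, with constants that stay bounded as $\mu\downarrow 0$, and pass to the limit.

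Let $\mu>0$, and let $M(\theta)$ be continuous and satisfy Eq. 5. The flow of $L+M$ contracts exponentially, so this operator is invertible on continuous functions. Three estimates hold:

$$\begin{aligned}
Lu+M(y+u)=0&\ \Longrightarrow\ \|u\|\le3|\gamma|\,\|y\|/\kappa, &&\text{(7a)}\\
(L+M)u=g&\ \Longrightarrow\ \kappa(\min W)\|u\|\le\|g\|, &&\text{(7b)}\\
(L+M)u=g&\ \Longrightarrow\ \kappa\langle W|u|^2\rangle\le\langle|g||u|\rangle. &&\text{(7c)}
\end{aligned}$$

To prove them, take the dot product with $u$. At a nonzero maximum of $|u|$ we have $Lu\cdot u=\mu|u|^2>0$. In the first case this forces $\kappa W|u|^2<3|\gamma|W|y||u|$, which gives Eq. 7a. The same argument gives Eq. 7b, and averaging over the phases gives Eq. 7c. Reversing time gives the same estimates for the adjoints $L^*=-\partial+\mu+ib$ and $M^*$.

If $M$ does not depend on $\theta_1$, then $L+M$ and its adjoint preserve each pair of harmonics $e^{\pm in\theta_1}$. This is because projection onto such a pair is convolution with a real kernel.

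Apply Eq. 7a to the difference of two responses. It shows that changing the forcing by $Ly$ changes the response by at most $C\|y\|$. Together with Eq. 6, this means that switching tone $k$ on or off changes the response by at most $CV_k$, whatever the other tones are, where

$$y_k=f_k/\ell_k,\qquad V_k=\min\left(|y_k|,|f_k|^{1/3}\right).\tag{8}$$

If $\ell_k=0$, we take $V_k=|f_k|^{1/3}$.

### One dominant tone

Suppose that one tone alone produces a response of modulus $R>0$. Call it *dominant* if the other two tones satisfy $V_k,V_l\le\varepsilon R$, where $\varepsilon<1$ is a small constant depending only on $c$ and $d$. For each of those two tones put

$$U_k=\min\left(|y_k|,|f_k|/R^2\right).$$

Then $U_k\le V_k$, since $|f_k|^{1/3}\le R$ implies $|f_k|/R^2\le|f_k|^{1/3}$.

Let $z(s,h)$ be the response when $f_k$ and $f_l$ are multiplied by $s,h\in[0,1]$. It is smooth in $s$ and $h$ by the implicit function theorem. For small $\varepsilon$, it satisfies $R/2\le|z|\le2R$. With $\mathcal L=L+N'(z)$, differentiation gives

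$$\mathcal Lz_s=f_ke^{i\theta_k},\qquad \mathcal Lz_{sh}=-N''[z_s,z_h],$$

$$\mathcal Lz_{ssh}=-N''[z_{ss},z_h]-2N''[z_s,z_{sh}]-N'''[z_s,z_s,z_h],$$

and similar equations for $z_h$ and $z_{ss}$. Since $|N''|\le CR$ and $|N'''|\le C$, Eqs. 7a and 7b give in turn

$$\|z_s\|\le CU_k,\quad\|z_h\|\le CU_l,\quad\|z_{ss}\|\le\frac{CU_k^2}R,\quad\|z_{sh}\|\le\frac{CU_kU_l}R,\quad\|z_{ssh}\|\le\frac{CU_k^2U_l}{R^2}.$$

It follows that $\|\partial_s\partial_hN(z)\|\le CRU_kU_l$ and $\|\partial_s^2\partial_hN(z)\|\le CU_k^2U_l$.

Let $D(s,h)$ be the distortion product of $z$. It vanishes whenever tone 2 is absent. Hence, if $k=2$,

$$D(1,1)-D(1,0)=\int_0^1\!\!\int_0^1D_{sh}\,\mathrm ds\,\mathrm dh .$$

If $k=1$, then at $s=0$ the response is independent of $\theta_1$, and $z_s$ contains only the harmonics $e^{\pm i\theta_1}$. Thus $D(0,h)=D_s(0,h)=0$, and

$$D(1,1)-D(1,0)=\int_0^1\!\!\int_0^1(1-s)D_{ssh}\,\mathrm ds\,\mathrm dh .$$

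Taking $(k,l)=(2,3)$, $(1,3)$ and $(1,2)$, and using Eq. 4, we obtain

$$\begin{aligned}
|\ell_D|\,|D-D^0|&\le CRU_2U_3&&\text{if tone 1 dominates,}&&\text{(9a)}\\
|\ell_D|\,|D-D^0|&\le CU_1^2U_3&&\text{if tone 2 dominates,}&&\text{(9b)}\\
(|\ell_D|+R^2)\,|D|&\le CU_1^2U_2&&\text{if tone 3 dominates.}&&\text{(9c)}
\end{aligned}$$

### Three tones of any strength

Let $B$ be the response with primary $k$ removed, and let $v=A-B$. Then

$$(L+N'(B))v=f_ke^{i\theta_k}-Q(v),\qquad Q(v)=\gamma\left(2B|v|^2+\bar Bv^2+|v|^2v\right).\tag{10}$$

Take $k=1$. For a unit complex number $\zeta$, put $\chi=\zeta e^{i\theta_D}$, and let $q$ solve

$$L^*q+N'(B)^*(\chi+q)=0 .$$

Equation 7a gives $\|q\|\le C$. Because $B$ is independent of $\theta_1$, the function $\chi+q$ contains only the harmonics $e^{\pm2i\theta_1}$. Average the dot product of Eq. 10 with $\chi+q$. The forcing term drops out, and the left side becomes $\langle v\cdot L^*\chi\rangle$. The result is the exact identity

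$$(\ell_DD)\cdot\zeta=-\langle Q(v)\cdot(\chi+q)\rangle.\tag{11}$$

We can now show that, for every cell and every suppressor,

$$|\ell_D|\,|D|\le CV_1^2V_2,\qquad|D|\le CV_2.\tag{12}$$

The second bound follows by switching off tone 2. The first follows from Eq. 9c if the suppressor dominates. If it does not, the responses to all subsets of the tones are bounded by $C\max(V_1,V_2)$, and there are two cases.

- If $V_1\ge V_2$, switching off tone 2 changes $N(A)$ by at most $CV_1^2V_2$, and Eq. 4 gives the bound.
- If $V_1<V_2$, then $|Q(v)|\le C(|B|+V_1)V_1^2\le CV_1^2V_2$, and Eq. 11 gives the bound.

### Cells near the primaries

From here on, constants may depend on the fixed data, but never on $\Delta$ or $\omega_3$. In this step $F_3$ is bounded. By Eq. 6, so are $B$, $\mu B$ and $(\partial-ib)B$.

Suppose the removed primary has detuning $\sigma=\omega_k-b$ with $|\sigma|\ge\Delta/2$. Put $y=y_ke^{i\theta_k}$ and $Y=|y_k|\le C/\Delta$, and let $u$ solve $Lu+N'(B)(y+u)=0$. The source $N'(B)y$ oscillates rapidly. To exploit this, set

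$$p=\frac{\gamma}{i\sigma}\left(2|B|^2y-B^2\bar y\right).$$

Direct differentiation gives $Lp=N'(B)y+O(|B|Y/\Delta)$. Hence $(L+N'(B))(u+p)=O(|B|Y/\Delta)$, and Eq. 7c yields

$$\|Bu\|_2\le CY/\Delta.$$

The same argument applies to $q$ when $|\omega_D-b|\ge\Delta/2$. One takes $\sigma=\omega_D-b$ and $p=-(2\bar\gamma|B|^2\chi-\gamma B^2\bar\chi)/(i\sigma)$, and obtains $\|Bq\|_2\le C/\Delta$.

The remainder $r=v-y-u$ satisfies $\|r\|\le CY$ and $(L+N'(B))r=-Q(v)$, where $|Q(v)|\le C(|B|+Y)Y^2$. Equation 7c gives $\|Br\|_2^2\le CY^2\|Br\|_2+CY^4$, so $\|Br\|_2\le CY^2$. Altogether,

$$\|B(v-y)\|_2\le CY/\Delta,\qquad\|v-y\|\le CY.\tag{13}$$

For $k=2$, substitute $N(A)=N(B)+N'(B)y+N'(B)(v-y)+Q(v)$ into Eq. 4. The first term contributes nothing, and the last two contribute $O(Y/\Delta)$. Thus

$$\ell_DD=-\gamma\bar y_2\left(S_1+O(1/\Delta)\right)\qquad\text{if }b\le\omega_1+\Delta/2.\tag{14}$$

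For $k=1$, use Eq. 11. Since $|Q(v)-Q(y)|\le CY(|B|+Y)|v-y|$, Eq. 13 allows us to replace $Q(v)$ by $Q(y)$ with an error $O(Y^2/\Delta)$. The only term of $Q(y)$ with harmonics $e^{\pm2i\theta_1}$ is $\gamma\bar By^2$, and its pairing with $q$ is $O(Y^2/\Delta)$. Thus

$$\ell_DD=-\gamma y_1^2\left(S_2+O(1/\Delta)\right)\qquad\text{if }b\ge\omega_1+\Delta/2.\tag{15}$$

### Summing over the array

For the primaries, $V_k\le C\Psi(\omega_k-b)$. Equation 12 therefore gives $|D|\le Cw(b)$ for every suppressor, where

$$w(b)=\frac{\Psi(\omega_1-b)^2\,\Psi(\omega_2-b)}{1+|\omega_D-b|}.$$

The only exception occurs when $\mu=0$ and $|b-\omega_D|<1$. At the two primary places,

$$w_1:=w(\omega_1)\asymp\Psi(\Delta)/\Delta,\qquad w_2:=w(\omega_2)\asymp\Psi(-\Delta)^2/\Delta.$$

The square in $w_2$ is the origin of the factor of two in the theorem. With our choice of $j$, the weight $w_j$ exceeds the other by at least a positive power of $\Delta$.

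We claim that

$$\lim_{X\to\infty}\ \limsup_{\Delta\to\infty}\ \sup_{\omega_3,F_3}\ \frac1{w_j}\int_{|b-\omega_j|>X}|D|\,\mathrm d|m|=0.\tag{16}$$

By condition 1 and both parts of Eq. 12, the exceptional cells contribute at most

$$C\Psi(2\Delta)\int_{-1}^1\min\left(1,\frac{\Psi(\Delta)^2}{|x|}\right)\mathrm dx\le C\Psi(\Delta)^3\log\frac1{\Psi(\Delta)}=o(w_1).$$

It remains to integrate $w$. For algebraic flanks we divide the array into three parts.

- For $b\le\omega_1-\Delta/2$, the integral is $O(\Delta^{-3\alpha_+}\log\Delta)=o(w_1)$.
- For $|b-\omega_1|<\Delta/2$, we have $w\le Cw_1(1+|b-\omega_1|)^{-2}$.
- For $b\ge\omega_1+\Delta/2$, we have $w\le Cw_2\Psi(\omega_2-b)\,\Delta^3/(b-\omega_1)^3$, whose integral is $O(w_2\log\Delta)$.

If $j=1$, the third part is negligible and the second has uniformly small tails. If $j=2$, the first two parts are negligible. The third then has uniformly small tails, because $\alpha_+>2$ and either $\alpha_->1$ or condition 2 applies.

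For exponential flanks, $w$ is an algebraic factor times $e^{-\Phi(b)}$. Here $\Phi$ is piecewise linear, with corners at $\omega_1$ and $\omega_2$ and successive slopes $-3\alpha_+$, $2\alpha_--\alpha_+$ and $3\alpha_-$. Its minimum is at $\omega_j$. Hence

$$w(\omega_j+x)\le Cw_j(1+|x|)^ne^{-\delta|x|}$$

for some fixed $n$ and $\delta>0$. This proves Eq. 16.

Now define

$$K_1=\frac{\gamma F_2\overline{H(\Delta)}}{\Delta^2},\qquad K_2=\frac{i\gamma F_1^2H(-\Delta)^2}{2\Delta^3},$$

so that $|K_j|\asymp w_j$. At $b=\omega_1+x$, the ratio $-\gamma\bar y_2/(\ell_DK_1)$ tends to $\overline{E_+(x)}$. At $b=\omega_2+x$, the ratio $-\gamma y_1^2/(\ell_DK_2)$ tends to $E_-(x)^2$. Both ratios are independent of the suppressor and are bounded for $|x|\le X$.

We may therefore integrate Eq. 14 or 15 over $|x|\le X$ by dominated convergence. Equation 16 controls the remaining cells. Passing to the limit on $X<|x|\le X'$ shows that it also bounds the tails of $G_j$, so that integral converges absolutely and uniformly. Consequently,

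$$P=K_j\left(G_j(\omega_3-\omega_j,F_3)+o(1)\right),$$

uniformly for all $\omega_3$ and bounded $F_3$. With condition 3, this proves Eq. 2 and gives $|P^0|\asymp w_j$.

To prove Eq. 3, put $\eta_0=\min(\eta,1-\eta)/4$. By Eq. 16, we can fix $X$ so that, for large $\Delta$, the cells with $|b-\omega_j|>X$ contribute at most $\eta_0|P^0|$ under any suppressor. The other cells have bounded total weight. For them,

$$|\ell_D|\asymp\Delta,\qquad\frac{|f_3|}{1+|\omega_3-b|}\asymp\tau,\qquad\text{where }\tau=F_3\Psi(\omega_3-\omega_j).$$

Suppose first that $\tau$ is small. Then $V_3\le C\tau^{1/3}$. The response to tone $j$ alone has modulus between positive constants, while the other primary has $V_k\to0$. Thus tone $j$ dominates, and Eq. 9a or 9b gives $|D-D^0|\le Cw_j\tau^{1/3}$. For all $\tau$ below a fixed $\tau_0>0$, we therefore have $|P-P^0|\le3\eta_0|P^0|$, and hence $|P|>\eta|P^0|$.

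Suppose next that $\tau$ is large. The response to the suppressor alone has modulus $R$, where

$$|f_3|=R\,|\ell_3+\gamma R^2|\le C(1+|\omega_3-b|)(R+R^3).$$

Thus $R\to\infty$ uniformly as $\tau\to\infty$, and the suppressor dominates. Since $U_j\le C/R^2$, Eq. 9c gives $|D|\le Cw_j/R^2$. For all $\tau$ above a fixed $\tau_1$, we therefore have $|P|\le2\eta_0|P^0|<\eta|P^0|$.

The threshold lies between $\tau_0/\Psi$ and $\tau_1/\Psi$, which is Eq. 3. The statement about the tip follows because $\Psi(x)\to0$ as $|x|\to\infty$. ∎

### Nonmammals

Without a filter, $\alpha_\pm=1$ and so $j=1$. An unsuppressed cell at $\omega_1+x$ has $S_1=Z^2$, where

$$(\mu-ix+\gamma|Z|^2)Z=F_1.$$

For the four-cell array, $G_1^0=Z^2\ne0$, evaluated at $x=0$. The tip is therefore at $\omega_1$ for every $a<0$, every pair of primary levels and every $\eta$, once $\Delta$ is large. This explains why the trials in [13] never produced a tip at $\omega_2$. For bounded $F_3$, Eqs. 9a and 12 show that the secondary dip seen there near $\omega_D$ has relative depth $O(1/\Delta)$.

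In a uniform continuum, neighboring cells emit with different phases, so condition 3 needs to be checked. Write $Z=\rho e^{i\vartheta}$, with $|\vartheta|<\pi/2$. Then

$$(\mu+c\rho^2)\rho=F_1\cos\vartheta,\qquad x=d\rho^2+\frac{F_1\sin\vartheta}\rho.$$

Here $\rho$ is even in $\vartheta$ and vanishes at the endpoints. Changing variables and integrating by parts gives

$$G_1^0=\int Z^2\,\mathrm dx=2F_1\int_{-\pi/2}^{\pi/2}\rho\cos3\vartheta\,\mathrm d\vartheta-id\int_{-\pi/2}^{\pi/2}\rho^4\cos2\vartheta\,\mathrm d\vartheta .$$

The function $\cos\vartheta\cos3\vartheta$ has integral zero. It is positive for $|\vartheta|<\pi/6$ and negative for $\pi/6<|\vartheta|<\pi/2$. The ratio $\rho/\cos\vartheta=F_1/(\mu+c\rho^2)$ increases strictly with $|\vartheta|$. Subtracting its value at $\pi/6$ shows that the first integral is strictly negative, so $G_1^0\neq0$.

The continuum therefore has its tip at $\omega_1$ for every $a\le0$. Compression is essential to this argument, since the integral would vanish if the response to $\omega_1$ were linear.

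Condition 1 cannot be omitted, as the four-cell array at $a=0$ shows. For the cell at $\omega_D$, let $Z_D$ solve

$$\left(|Z_D|^2+2|y_1|^2+2|y_2|^2\right)Z_D=-y_1^2\bar y_2,$$

so that $|Z_D|\asymp1/\Delta$. Put $\tilde A=y_1e^{i\theta_1}+y_2e^{i\theta_2}+Z_De^{i\theta_D}$. This is the exact response to the primaries plus the extra forcing $N(\tilde A)$. That forcing has no component at $\omega_D$, and its other components are $O(\Delta^{-3})$ and detuned by at least $\Delta$. Equation 7a gives $D^0=Z_D+O(\Delta^{-4})$. By Eq. 12, the other three cells contribute $O(\Delta^{-2})$ under any suppressor.

A suppressor at $\omega_D$ with $F_3=|\gamma|(\Lambda/\Delta)^3$ dominates this cell when $\Lambda$ is large, and Eq. 9c gives $|D|\le C/(\Lambda^2\Delta)$. Hence $T_\eta(\omega_D)\le C\Delta^{-3}$. At other frequencies $|D-D^0|\le CF_3/|\omega_3-\omega_D|$, so $T_\eta(\omega_3)\ge|\omega_3-\omega_D|/(C\Delta)$. At the bifurcation, the tip of the four-cell model therefore lies within $O(\Delta^{-2})$ of $2\omega_1-\omega_2$.

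### Mammals

A filter with $\alpha_+>2\alpha_-$ gives $j=2$. An unsuppressed cell at $\omega_2+x$ has $S_2=\bar Z$, where $(\mu-ix+\gamma|Z|^2)Z=f_2$. Condition 3 thus holds for any filter if $m_2$ consists of one cell. It also holds for every nonzero positive $m_2$ if $H>0$, because then $E_->0$ and $\operatorname{Re}Z>0$. In these cases, under conditions 1 and 2, the theorem establishes the mechanism proposed in [13].

Attenuation beyond the best place is not sufficient by itself, however. Consider

$$H(x)=1\quad(x\le0),\qquad H(x)=(1+x)^{-n}\quad(x>0),$$

which has $\alpha_-=1$ and $\alpha_+=1+n$. For every real $n>0$, the higher primary is attenuated without limit at the $\omega_1$ place. Yet for four cells with $a<0$, the tip stays at $\omega_1$ if $n<1$. It moves to $\omega_2$ if $n>1$.

A dense array can fail even with steeper attenuation, which is the reason for condition 2. Take $n=2$, a uniform continuum and bounded $F_3$. The cells below $\omega_1+\Delta/2$ contribute $O(\Delta^{-4})$. For the others,

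$$\ell_2\bar S_2=f_2-\langle N(B_2)e^{-i\theta_2}\rangle.$$

Switching off tone 2 shows that the last average is $O(V_2)$. Thus $S_2=\bar y_2+O(x^{-2})$ for $|x|\ge1$, and Eq. 15 gives

$$P=\int_1^\infty\frac{\gamma F_1^2F_2\,\mathrm dx}{x(\Delta+x)^2(2\Delta+x)}+O(\Delta^{-3})=\frac{\gamma F_1^2F_2}{2\Delta^3}\left(\log\Delta+O(1)\right).$$

The emission now comes from a broad region tuned above $\omega_2$, and a bounded suppressor changes it only by a fraction $O(1/\log\Delta)$. Equation 3 therefore fails. Sources basal to the $\omega_2$ place have been reported experimentally [18].

### The shape of the dip

When $m_j$ is a single cell at $\omega_j$, Eq. 2 can be evaluated explicitly for a weak suppressor. Let $Z$ solve $(\mu+\gamma|Z|^2)Z=f_j$, and put $\Gamma=\gamma|Z|^2$ and $\lambda=\mu+2\Gamma$. Writing $B_j=Z(1+v)e^{i\theta_j}$ gives

$$\dot v+\lambda v+\Gamma\bar v+\Gamma\left(2|v|^2+v^2+|v|^2v\right)=\frac{f_3}Ze^{i\varphi},\qquad\varphi=\theta_3-\theta_j .$$

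The linear part is invertible because $2\operatorname{Re}\Gamma>|\Gamma|$, so $v$ is smooth in $F_3$ near zero. Its phase averages are even in $F_3$. With $J=(\lambda+i\nu)(\bar\lambda+i\nu)-|\Gamma|^2$ and $\xi=f_3/(ZJ)$, the first-order solution is

$$v=\xi(\bar\lambda+i\nu)e^{i\varphi}-\Gamma\bar\xi e^{-i\varphi}.$$

Up to errors $O(F_3^4)$, it follows that

$$\langle|v|^2\rangle=|\xi|^2\left(|\bar\lambda+i\nu|^2+|\Gamma|^2\right),\qquad\langle v^2\rangle=-2|\xi|^2\Gamma(\bar\lambda+i\nu).$$

Averaging the equation gives, to the same accuracy,

$$\langle v\rangle=\frac{|\Gamma|^2\bar I-\bar\lambda\Gamma I}{|\lambda|^2-|\Gamma|^2},\qquad I=2\langle|v|^2\rangle+\langle v^2\rangle .$$

The dips at the two places are then

$$G_1/G_1^0=1+2\langle v\rangle+\langle v^2\rangle,\qquad G_2/G_2^0=1+\overline{\langle v\rangle}.$$

For $d=0$ these reduce to

$$\log\left|\frac{G_j}{G_j^0}\right|=-\frac{2c\,|H(\nu)|^2F_3^2\;\Pi_j(\nu)}{(\mu+3\Gamma)\left[(\mu+\Gamma)^2+\nu^2\right]\left[(\mu+3\Gamma)^2+\nu^2\right]}+O(F_3^4),$$

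where

$$\Pi_1=2\nu^2+3\mu^2+11\mu\Gamma+12\Gamma^2,\qquad \Pi_2=\nu^2+\mu^2+3\mu\Gamma+3\Gamma^2 .$$

## Conclusions

In a sharply tuned array of uncoupled Hopf oscillators, and under the conditions of the theorem, the difference between the two kinds of ear reduces to a comparison of $\alpha_+$ with $2\alpha_-$. The result requires no truncation of the spectrum and no assumption that resonant cells respond linearly. It applies to a few cells or to a continuum, and to suppression of any fixed depth.

By Eq. 3, $\alpha_+$ and $\alpha_-$ are also the asymptotic flank slopes of the suppression tuning curve itself. Here the logarithm of the threshold is plotted against detuning for exponential flanks, and against the logarithm of detuning for algebraic flanks. The model therefore relates two features of one measured curve, its asymmetry and the position of its tip. Human curves, with their steep high-frequency flanks and tips near $\omega_2$ [4], are qualitatively consistent with this relation. We have not made a quantitative comparison.

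The theorem is asymptotic, and we have not evaluated how large $\Delta$ must be for a particular parameter set. It does not cover coupled cells, spontaneously oscillating cells or $|d|\ge\sqrt3\,c$. It also leaves out the borderline $\alpha_+=2\alpha_-$, where both primary places can contribute at the same order.

## References

1. C. Köppl and G. A. Manley, *J. Acoust. Soc. Am.* **93**, 2834 (1993).
2. G. Taschenberger and G. A. Manley, *Hear. Res.* **123**, 183 (1998).
3. A. M. Brown and D. T. Kemp, *Hear. Res.* **13**, 29 (1984).
4. M. P. Gorga et al., *J. Acoust. Soc. Am.* **129**, 817 (2011).
5. V. M. Eguíluz, M. Ospeck, Y. Choe, A. J. Hudspeth and M. O. Magnasco, *Phys. Rev. Lett.* **84**, 5232 (2000).
6. S. Camalet, T. Duke, F. Jülicher and J. Prost, *Proc. Natl. Acad. Sci. USA* **97**, 3183 (2000).
7. F. Jülicher, D. Andor and T. Duke, *Proc. Natl. Acad. Sci. USA* **98**, 9080 (2001).
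8. R. Stoop and A. Kern, *Phys. Rev. Lett.* **93**, 268103 (2004).
9. J. Barral and P. Martin, *Proc. Natl. Acad. Sci. USA* **109**, E1344 (2012).
10. M. Ouchi and H. Nakao, arXiv:1812.08587 (2018).
11. J. Faber, A. C. Alampounti, M. Georgiades, J. T. Albert and D. Bozovic, arXiv:2501.05576 (2025).
12. C. L. Talmadge, A. Tubis, G. R. Long and P. Piskorski, *J. Acoust. Soc. Am.* **104**, 1517 (1998).
13. K. A. Montgomery, Multifrequency forcing of a Hopf oscillator model of the inner ear, arXiv:0707.4503 (2007).
14. M. O. Magnasco, *Phys. Rev. Lett.* **90**, 058101 (2003).
15. J. L. Hall, *J. Acoust. Soc. Am.* **56**, 1818 (1974).
16. R. H. Withnell and G. K. Yates, *Hear. Res.* **123**, 87 (1998).
17. N. Okazawa and T. Yokota, *J. Math. Anal. Appl.* **267**, 247 (2002).
18. G. K. Martin, B. B. Stagner and B. L. Lonsbury-Martin, *J. Acoust. Soc. Am.* **127**, 2955 (2010).
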